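\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}
\newcommand{\w}{\boldsymbol w}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\G}{\mathscr G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\lc}{\lambda_{\mathsf c}}
\newcommand{\wlc}{\widehat\lambda_{\mathsf c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

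\title{Subcritical sharpness in spatial random graphs\\ with grains of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider random connection models on a marked Poisson process in $\R^d$. The connection function is translation invariant, but need not be isotropic, monotone or continuous. The main example is the Boolean model with grains of arbitrary shape. We assume a local connectivity condition and that the reach of a vertex has a finite moment of some order larger than $d$. We prove that the critical annulus-crossing intensity $\wlc$ equals the critical percolation intensity $\lc$, and that both are the limit of the critical intensities of the models with truncated reach. For this class of models, this answers a question of Jacob, Jahnel and L\"uchtrath. The exponent $d$ cannot be lowered.

\smallskip\noindent
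The main tool is a deformation inequality. At the price of an arbitrarily small increase of the intensity, the target of a connection can be moved by a fixed fraction of its distance from the source, whatever the shape of the grains.

\medskip\noindent
{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60D05, 05C80}
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Attach an independent random compact set, called a grain, to each point of a Poisson process of intensity $\lambda$ in $\R^d$, and join two points when their grains meet. More generally, give the points independent marks, and join each pair independently with a probability that depends on the two marks and on the displacement. An infinite cluster appears at a critical intensity $\lc$. Below $\lc$ all clusters are finite, but this alone says nothing about how large they are.

Quantitative information comes from a second threshold, which goes back to Gou\'er\'e~\cite{Gou}. It is the intensity $\wlc\le\lc$ below which large annuli of fixed aspect ratio are unlikely to be crossed. Jacob, Jahnel and L\"uchtrath~\cite{JJL} studied it for general spatial random graphs. For models with independent edges, they showed that $\wlc>0$ exactly when long edges are rare. They also showed that, below $\wlc$, a crossing is as unlikely as a single long edge on the polynomial scale. They left open whether $0<\wlc<\lc$ can occur. With heavy-tailed grains exponential decay fails at every intensity, and the identity $\wlc=\lc$ is what sharpness of the phase transition means.

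For balls, Ahlberg, Tassion and Teixeira~\cite{ATT} proved the identity in the plane, assuming only a finite second moment of the radius. In general dimension, Duminil-Copin, Raoufi and Tassion~\cite{DRT} proved it under a moment of order $5d-3$. Dembin and Tassion~\cite{DT} proved it for Pareto radii with a finite $d$-th moment, outside a countable set of tail exponents. For grains of general shape, sharpness is due to Ziesche~\cite{Zie} when the grains are bounded. For marked random connection models, Chebunin and Last~\cite{CL} require a bound on the connection function that is uniform in the mark. This excludes balls of unbounded radius, and they single out its weakening as a problem. Caicedo and Kolesnikov~\cite{CK} treat isotropic monotone models with unbounded weights under exponential moment conditions. Related questions for Poisson soups are studied in~\cite{BDKM,Gao}.

We prove $\wlc=\lc$ in every dimension for arbitrary marks, under a moment of any order larger than $d$. The shape of the grains is the main difficulty. A large ball absorbs everything that enters it, and so can serve as a seed in a renormalisation, as in~\cite{DT}. A thin or disconnected grain can pass through a region and miss almost everything there. Moreover, without symmetry there is no evident way to steer a cluster. We replace seeds and symmetry by a deformation of space that depends on the configuration.

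The result applies to ellipses percolation, to convex grains and to Wiener sausages, with any distribution of orientations. It also applies to weight-dependent random connection models with a short-range profile. It does not cover the borderline case in which only the $d$-th moment is finite, nor long-range profiles, nor lattice models.

Section~\ref{sec:framework} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:examples} contains the examples and Section~\ref{sec:proofs} the proofs. We write $B(x,r)$ for the closed Euclidean ball, $B(r)=B(0,r)$, and $|\nu|$ for the total mass of a measure $\nu$. Constants $c,C>0$ may change from line to line. They may depend on the model and on the intensities and exponents fixed at that point, but not on the length scale.

\subsection{Framework}\label{sec:framework}

Let $d\ge2$, let $(\mathbb M,Q)$ be a standard Borel probability space of marks, and put $\mu=\mathrm{Leb}\otimes Q$. A \emph{vertex} is a point $\x=(x,m)\in\R^d\times\mathbb M$, and $x$ is its \emph{location}. The \emph{connection function} $\varphi(\x,\y)\in[0,1]$ is measurable, symmetric, and unchanged when both locations are shifted by the same vector.

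For a measure $\nu$, the graph $\G(\nu)$ has as its vertices a Poisson process of intensity $\nu$. Each pair is joined independently with probability $\varphi(\x,\y)$. We write $\P_\lambda$ for the law of $\G(\lambda\mu)$. This is the \emph{independent setting} of~\cite{JJL}.

We may add two vertices $\x,\y$ to $\G(\nu)$. They are joined to the Poisson vertices by the usual rule, but never directly to each other. We write $\tau_\nu(\x,\y)$ for the probability that they are connected by a path. Similarly, $\tau_\nu(\x,B)$ is the probability that $\x$ is connected to a Poisson vertex located in the ball $B$. We may regard $B$ as an added vertex that is adjacent to all vertices located in it.

We make two assumptions throughout.

\begin{description}
\item[(A1) Reach.] There are $a>0$ and a measurable function $\varrho\colon\mathbb M\to[1,\infty)$, the \emph{reach}, such that
\[
\varphi(\x,\y)=0\quad\text{if }|x-y|>\varrho(\x)+\varrho(\y),
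\qquad\text{and}\qquad
\int\varrho^{\,d+a}\,\d Q<\infty .
\]
\end{description}

Let $\mu_{R,W}$ be the restriction of $\mu$ to vertices of reach at most $R$ that are located in $W$, and put $\mu_R=\mu_{R,\R^d}$. A vertex $\x$ is \emph{$\ell$-close} to a point $p\in\R^d$ if $|x-p|\le\ell$, or if $\varphi(\x,\y)>0$ for some $\y$ with $|y-p|\le\ell$ and $\varrho(\y)\le\ell$. This relation is analytic, hence universally measurable, which is all we need.

\begin{description}
\item[(A2) Local connectivity.] For all $\ell\ge1$ and $\lambda>0$ there are $\ell'<\infty$ and $\kappa>0$ such that
\[
\tau_{\lambda\mu_{\ell',B(\ell')}}(\x,\y)\ge\kappa
\qquad\text{whenever $\x$ and $\y$ are $\ell$-close to the origin.}
\]
\end{description}

For grains, (A2) says that two grains which come near each other can be linked by a few small grains. It holds as soon as the grain has an interior point with positive probability.

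Let $f_\lambda(r)$ be the $\P_\lambda$-probability that a path leads from a vertex located in $B(r)$ to a vertex located outside $B(2r)$. Define
\[
\wlc=\inf\big\{\lambda\colon\limsup_{r\to\infty}f_\lambda(r)>0\big\},
\qquad
\lc=\inf\big\{\lambda\colon\P_\lambda(\text{an infinite cluster exists})>0\big\}.
\]
Let $\lc(R)$ be the critical percolation intensity of $\G(\lambda\mu_R)$. It is non-increasing in $R$, and $\wlc\le\lc\le\lc(R)$. Finally, let $\cL(r)$ be the event that some edge longer than $r$ has an endpoint in $B(r)$.

\subsection{Main results}\label{sec:results}

\begin{theorem}[Subcritical sharpness]\label{thm:main}
Under (A1) and (A2),
\[
\wlc=\lc=\lim_{R\to\infty}\lc(R).
\]
\end{theorem}

Thus the description of the phase $\lambda<\wlc$ in~\cite{JJL} holds all the way up to the percolation threshold.

\begin{corollary}[Decay in the whole subcritical phase]\label{cor:decay}
Let $\lambda<\lc$ and $s>0$. Then $f_\lambda(r)=O(r^{-s})$ if and only if $\P_\lambda(\cL(r))=O(r^{-s})$. Both hold for $s=a$.
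\end{corollary}

Theorem~\ref{thm:main} is deduced from the following comparison. It says that above $\wlc$ all large grains together are worth less than an arbitrarily small increase of the intensity.

\begin{theorem}[Removal of large grains]\label{thm:compare}
Let $\wlc<\lambda<\lambda'$. For all sufficiently large $R$,
\[
\tau_{\lambda\mu}(\x,\y)\le\tau_{\lambda'\mu_R}(\x,\y)
\qquad\text{for all $\x,\y$ of reach at most $R$.}
\]
\end{theorem}

\paragraph{Outline of the proof.}
Let $\lambda>\wlc$. There are four steps.

First, if distant pairs of vertices are uniformly unlikely to be connected, then long connections have many pivotal vertices and disappear when $\lambda$ is lowered (Lemma~\ref{lem:decay}). Crossings must therefore contain vertices that connect to \emph{some} distant ball with a reasonable probability. This step is a variant of the arguments of Menshikov~\cite{Men} and Aizenman and Barsky~\cite{AB}.

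Second, that ball can be moved freely within a region of macroscopic size, at the price of a small increase of $\lambda$ (Proposition~\ref{prop:move}). This is the main new estimate. We shear space by a vector field that translates each large grain rigidly, and control the effect by an integration by parts on Poisson space. Configuration-dependent deformations were used by Richthammer~\cite{Ric} for the Mermin--Wagner theorem. Our field is built from a first-passage metric, which we control by a greedy path bound as in~\cite{GM08}. We compare the effects of different parameters in the manner of Aizenman and Grimmett~\cite{AG}.

Third, we repeat these two steps on finitely many scales. This shows that crossings contain vertices whose clusters have almost full dimension (Proposition~\ref{prop:rich}). It follows that vertices at distance $n$ are connected with probability $n^{-o(1)}$ (Proposition~\ref{prop:twopoint}).

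Fourth, large grains are polynomially rare, so they can now be traded for additional small ones, one scale at a time. The idea of removing the long-range part of a model in this way is taken from Duminil-Copin, Goswami, Rodriguez and Severo~\cite{DGRS}. Sprinkling is used throughout, as in Grimmett and Marstrand~\cite{GM90}.

\section{Examples}\label{sec:examples}

\subsection{The Boolean model with arbitrary grains}

Let $K$ be a random compact subset of $\R^d$, normalised so that $0\in K$. Each Poisson point $x$ carries the grain $x+K_x$, where the $K_x$ are independent copies of $K$. Two points are joined if their grains meet.

\begin{corollary}[Arbitrary grains]\label{cor:grains}
Suppose that $K$ has non-empty interior with positive probability and that $\E[\operatorname{diam}(K)^{d+a}]<\infty$ for some $a>0$. Then $\wlc=\lc=\lim_R\lc(R)$, and $f_\lambda(r)=O(r^{-a})$ for every $\lambda<\lc$.
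\end{corollary}

The grains need not be convex, connected or isotropic. The corollary covers the convex grains of~\cite{GKM} whose diameter has a tail index larger than $d$, and balls with every Pareto index larger than $d$.

It also covers ellipses percolation~\cite{TU}, where the major axis has a Pareto law with index $2/\gamma$. For all $\gamma<1$ we obtain $\wlc=\lc$. The bound $f_\lambda(r)=O(r^{2-2/\gamma})$ then holds for every $\lambda<\lc$, by Corollary~\ref{cor:decay} and~\eqref{eq:long} below.

\subsection{The interpolation model with a short-range profile}

Let the marks be uniform on $(0,1)$. For $\gamma,\alpha\ge0$ and $q\in(0,1]$, put
\[
\varphi\big((x,u),(y,v)\big)=q\,\mathbf 1\big\{(u\wedge v)^\gamma(u\vee v)^\alpha|x-y|^d\le1\big\}.
\]
The range $\gamma+\alpha<1$ is the one in which the exponent $\zeta$ of~\cite{JJL} is negative.

\begin{corollary}[Interpolation model]\label{cor:inter}
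If $\gamma+\alpha<1$, then $\wlc=\lc$. This remains true if $\varphi$ is multiplied by any symmetric, translation-invariant measurable function with values in $[c,1]$, where $c>0$.
\end{corollary}

\subsection{The exponent $d$ cannot be lowered}

\begin{prop}\label{prop:example}
Let $K=B(0,1)\cup B(Ze_1,1)$, where $\P(Z>r)=r^{-d}$ for $r\ge1$. Then $\operatorname{diam}(K)$ has finite moments of all orders below $d$, and $0=\wlc<\lc$.
\end{prop}

\section{Proofs}\label{sec:proofs}

We fix
\[
b=\frac{a}{2(d+a)}\in\big(0,\tfrac12\big).
\]
By (A1), the expected number of vertices of reach $\varrho>T^{1-b}$ located within distance $3T+2\varrho$ of the origin is at most
\begin{equation}\label{eq:big}
C\big(T^dT^{-(1-b)(d+a)}+T^{-(1-b)a}\big)\le CT^{-a/2}.
\end{equation}

\subsection{Preliminaries}

\begin{lemma}[Crossings at all scales]\label{lem:scales}
If $\lambda>\wlc$, then $\liminf_{r\to\infty}f_\lambda(r)>0$.
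\end{lemma}

\begin{proof}
On $\cL(r)$, some vertex of reach $\varrho>r/2$ is located within distance $4\varrho$ of the origin. Hence
\begin{equation}\label{eq:long}
\P_\lambda(\cL(r))\le C\int_{\{\varrho>r/2\}}\varrho^d\,\d Q\le Cr^{-a}.
\end{equation}
We use Gou\'er\'e's inequality, in the form proved in~\cite[Section~4.1]{JJL}: there is $C_1=C_1(d)$ such that
\begin{equation}\label{eq:gouere}
f_\lambda(10r)\le C_1f_\lambda(r)^2+C_1\P_\lambda(\cL(r)).
\end{equation}
It expresses that a crossing at scale $10r$ with no edge longer than $r$ contains two crossings at scale $r$ in disjoint regions.

If $C_1f_\lambda(r)\le1/2$ for one sufficiently large $r$, then~\eqref{eq:long} and~\eqref{eq:gouere} give $f_\lambda(10^kr)\to0$. A covering argument gives $f_\lambda(r')\le Cf_\lambda(r)$ whenever $2r\le r'\le20r$. So $f_\lambda\to0$, which is impossible for $\lambda>\wlc$.
\end{proof}

The rest of this subsection applies to any symmetric measurable connection function and to finite intensity measures. We use the Mecke formula~\cite[Chapter~4]{LP} and the following standard facts; see~\cite{LP,HHLM,CL}.

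\emph{Russo's formula.} Call an added vertex $\z$ \emph{pivotal} if $\x$ and $\y$ are connected with $\z$ but not without it. The derivative of $\tau_\nu(\x,\y)$ in the direction of a measure $\eta$ is $\int\P(\z\text{ is pivotal})\,\eta(\d\z)$.

\emph{Markov property.} Let $\cC$ be the union of the clusters of the added vertices. Given $\cC$, the rest of the graph has the law of $\G(\bar\varphi_\cC\,\nu)$, where $\bar\varphi_\cC(\z)=\prod_{\w\in\cC}(1-\varphi(\w,\z))$.

\emph{Harris and BK inequalities.} Connection events are positively correlated. The probability that $\x$ and $\y$ are joined by two paths with no common inner vertex is at most $\tau_\nu(\x,\y)^2$.

For general marks, the last two inequalities can be seen as follows. Take $n$ independent points of law $\nu/|\nu|$ and keep each with probability $|\nu|/n$. Given the points, the vertices and edges form a finite product measure, so the discrete inequalities apply. Changing one point changes any conditional probability by at most $|\nu|/n$. By the Efron--Stein inequality, these conditional probabilities have variance $O(1/n)$. Now let $n\to\infty$.

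\begin{lemma}[Sprinkling]\label{lem:sprinkle}
Let $\nu\ge\lambda\eta$ and $0<\delta\le\lambda$. Add one or two vertices to $\G(\nu)$, and let $\cC$ be the union of their clusters. Given $\cC$, take an independent copy $\G'$ of $\G(\lambda\eta)$ and join it to $\cC$ by the usual rule. Then delete, independently with probability $1-\delta/\lambda$, each vertex of $\G'$ that has a neighbour in $\cC$. The resulting graph can be coupled as a subgraph of $\G(\nu+\delta\eta)$ with the same added vertices.

A shortest path from $\cC$ to a vertex of $\G'$ survives the deletion with probability $\delta/\lambda$. A shortest path through $\G'$ between two distinct clusters in $\cC$ survives with probability at least $(\delta/\lambda)^2$.
\end{lemma}

\begin{proof}
The vertices of $\G'$ with no neighbour in $\cC$ have intensity $\lambda\bar\varphi_\cC\eta\le\bar\varphi_\cC\nu$. By the Markov property, they can be taken from the rest of $\G(\nu)$. The surviving vertices with a neighbour in $\cC$ have intensity $\delta(1-\bar\varphi_\cC)\eta$. They can be taken from the additional Poisson process of intensity $\delta\eta$. The edges have the same conditional law in both constructions. Finally, on a shortest path only the first vertex of $\G'$, or only the first and the last, can have a neighbour in $\cC$.
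\end{proof}

\begin{lemma}[Replacement]\label{lem:replace}
Let $\nu\ge\lambda\eta$ and $0<\delta\le\lambda$, let $\nu_1$ be a further measure, and fix added vertices $\x,\y$. Let $\cN$ be a set of vertices that contains every possible neighbour, in $\G(\nu)\cup\{\x,\y\}$, of a vertex of the Poisson process of intensity $\nu_1$. Suppose that $\tau_{\lambda\eta}(\z_1,\z_2)\ge\kappa$ for all $\z_1,\z_2\in\cN$, and that $|\nu_1|\le\kappa(\delta/\lambda)^2$. Then
\[
\tau_{\nu+\nu_1}(\x,\y)\le\tau_{\nu+\delta\eta}(\x,\y).
\]
\end{lemma}

\begin{proof}
Let $E$ be the event that the clusters of $\x$ and $\y$ in $\G(\nu)$ are distinct and both meet $\cN$. The process of intensity $\nu_1$ can create a connection only if it is non-empty and $E$ occurs. Hence $\tau_{\nu+\nu_1}-\tau_\nu\le|\nu_1|\,\P(E)$. By Lemma~\ref{lem:sprinkle}, $\tau_{\nu+\delta\eta}-\tau_\nu\ge\kappa(\delta/\lambda)^2\,\P(E)$.
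\end{proof}

\begin{lemma}[Small connection probabilities decay]\label{lem:decay}
Let $\nu$ be carried by a set $\cX$ of vertices of reach less than $t/2$. Suppose that $\tau_\nu(\x,\y)\le p$ for all $\x,\y\in\cX$ with $|x-y|\ge t$. Let $L$ be a positive integer with $2pL^2\le1$. Then, for all $s\in(0,1]$,
\[
\tau_{s\nu}(\x,\y)\le s^{L/2}\qquad\text{for all $\x,\y\in\cX$ with $|x-y|\ge Lt$.}
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of Poisson vertices that lie on every path from $\x$ to $\y$. By the formulas of Russo and Mecke, $s\,\partial_s\tau_{s\nu}=\E[N;\x\lr\y]$, where the expectation is for $\G(s\nu)$. The hypothesis passes from $\nu$ to $s\nu$. It therefore suffices to prove, for $\G(\nu)$, that
\begin{equation}\label{eq:few}
\P(\x\lr\y,\ N<L)\le\tfrac12\,\tau_\nu(\x,\y).
\end{equation}

On $\{\x\lr\y\}$, list these $N$ vertices as $\z_1,\dots,\z_N$ in the order in which a path meets them. Put $\z_0=\x$ and $\z_{N+1}=\y$. For $i,j\ge0$, let $E_{ij}$ be the event that $\x\lr\y$, that $N\ge i+j$, and that $|z_i-z_{N+1-j}|\ge t$. Let $E'_{ij}$ be the event that, in addition, $\z_i$ and $\z_{N+1-j}$ are joined by two paths with no common inner vertex.

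If $N<L$, two consecutive vertices of the list are at distance at least $t$. They are not adjacent, and no single vertex separates them. By Menger's theorem, $E'_{ij}$ then occurs for some $i,j<L$. Since $\P(E_{ij})\le\tau_\nu(\x,\y)$, the bound~\eqref{eq:few} follows once we show that
\[
\P(E'_{ij})\le p\,\P(E_{ij}).
\]

Let $i,j\ge1$. By the Mecke formula, both probabilities are integrals over pairs $\z,\z'$ with $|z-z'|\ge t$. These two vertices are added to the graph and are required to be $\z_i$ and $\z_{N+1-j}$. Let $\cC_{\x}$ and $\cC_{\y}$ be the clusters of $\x$ and $\y$ before $\z$ and $\z'$ are added. The requirement is equivalent to the following three conditions.
\begin{enumerate}
\item[(a)] The two clusters are distinct. The vertex $\z$ has a neighbour in $\cC_{\x}$ and none in $\cC_{\y}$, while $\z'$ has a neighbour in $\cC_{\y}$ and none in $\cC_{\x}$.
\item[(b)] Exactly $i-1$ Poisson vertices separate $\x$ from $\z$ in $\cC_{\x}\cup\{\z\}$. Exactly $j-1$ separate $\y$ from $\z'$ in $\cC_{\y}\cup\{\z'\}$.
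\item[(c)] The vertices $\z$ and $\z'$ are connected outside the two clusters.
\end{enumerate}
Condition on the two clusters and on their edges to $\z$ and $\z'$. This determines (a) and (b). Under (a), every path from $\z$ to $\z'$ avoids both clusters. By the Markov property, the rest of the graph is $\G(\nu')$ for some $\nu'\le\nu$. So (c) has conditional probability $q=\tau_{\nu'}(\z,\z')\le p$. By the BK inequality, two disjoint paths have conditional probability at most $q^2\le pq$. This proves the claim.

If $i=0$, take $\z=\x$, omit the integral over $\z$ and the conditions concerning $\cC_{\x}$, and form $\cC_{\y}$ without $\x$. The case $j=0$ is symmetric.
\end{proof}

\subsection{Moving the target}

We first show that large grains cover only a small part of any long curve.

\begin{lemma}[Passage times]\label{lem:passage}
For every $C_0$ there is $k_0$ such that the following holds for all large $t$. Consider a Poisson process of balls $B(z,3\varrho)$ with $2^{k_0}<\varrho\le t^{1-b/2}$. Suppose that the centres of the balls with $\varrho\in(2^{k-1},2^k]$ have density at most $C_02^{-k(d+a)}$, for every $k$. Fix $y\in\R^d$. With probability at least $1-e^{-t^{b/4}}$, every curve from $B(y,t/10)$ to a point at distance $t/2$ from $y$ has length at least $t/10$ outside the balls.
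\end{lemma}

\begin{proof}
Suppose that some curve has smaller length outside the balls. Follow it, and each time it meets a ball, jump to its last visit to that ball. We obtain distinct balls, with parameters $\varrho_1,\dots,\varrho_h$, and a polygonal line from $y$ through their centres. Its length $S_0$ satisfies
\[
t/2\le S_0\le t/5+6\sum_i\varrho_i .
\]
With $S=\lceil S_0\rceil$, this gives $\sum_i\varrho_i\ge S/20$. So for some $k>k_0$, at least $n=\lceil S/(20k^22^k)\rceil$ of the balls have $\varrho_i\in(2^{k-1},2^k]$.

The set $\{(x_1,\dots,x_n)\colon\sum_i|x_i|\le S\}$ has volume at most $(C(S/n)^d)^n$, as one sees by integrating $\exp(n-(n/S)\sum_i|x_i|)$. The expected number of $n$-tuples of balls of this class that can be visited from $y$ by a line of length at most $S$ is therefore at most
\[
\big(CC_0\,2^{-k(d+a)}(S/n)^d\big)^n\le\big(CC_0\,k^{2d}2^{-ka}\big)^n\le e^{-n},
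\]
if $k_0$ is large. Since $2^k\le2t^{1-b/2}$, we have $n\ge St^{-1+b/3}$ for large $t$. Summing over $k$ and over integers $S\ge t/2$ proves the lemma.
\end{proof}

\begin{prop}[Deformation inequality]\label{prop:move}
Let $0<\lambda<\lambda'$. There is $c>0$ such that the following holds for all large $t$. Let $t^{1/2}\le R\le t^{1-b/2}$ and $1\le r\le t^{1-b/2}$. Let $\bu$ be a vertex of reach at most $R$, let $|y_0-u|\ge t$, and let $W\supset B(y_0,t)$ be bounded. Then, for every $y_1\in B(y_0,ct)$,
\[
\tau_{\lambda'\mu_{R,W}}\big(\bu,B(y_1,r+1)\big)\ \ge\ \tau_{\lambda\mu_{R,W}}\big(\bu,B(y_0,r)\big)-e^{-t^c}.
\]
\end{prop}

\begin{proof}
Fix $\lambda_1\in(\lambda,\lambda')$ with $\lambda'-\lambda_1\le\lambda_1$. We choose constants $\ell$, $\sigma_0$, $s$ and $c\le1/8$, in this order and independently of $t$. Put $U=B(y_0,3t/4)$. For large $t$, no vertex located in $U$ can be adjacent to $\bu$. The point $y$ ranges over $B(y_0,ct)$.

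\emph{Step 1: An auxiliary model.}
Let $\ell=2^{k_0}$, where $k_0$ comes from Lemma~\ref{lem:passage} with $C_0=2^{d+a}(1+\lambda'\int\varrho^{d+a}\,\d Q)$. A vertex is \emph{small} if its reach is at most $\ell$, and \emph{large} otherwise.

We add a new type of vertex, called a \emph{sponge}. A sponge at $p$ is adjacent to every ordinary vertex that is $5\ell$-close to $p$, and to every sponge within distance $20\ell$. With reach $10\ell$, sponges obey the range condition in (A1), and they count as large. They form a Poisson process of intensity $\sigma\le\sigma_0$ on $U$. We require $\sigma_0\le(10\ell)^{-d-a}$, so that Lemma~\ref{lem:passage} applies to the large vertices, sponges included.

For $s\le1$, let $\varphi_s$ be the convolution of $\varphi$, in the displacement, with a smooth even probability density supported in $B(s)$. For $\theta\in[0,1]$, we join two small vertices located in $U$ with probability $(1-\theta)\varphi+\theta\varphi_s$. All other pairs are joined as before.

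Fix a smooth function $h\colon\R^d\to[0,1]$ with $h=1$ on $B(r)$, $h=0$ outside $B(r+1)$, and $|\nabla h|\le2$. The \emph{target} at $y$ is an added vertex that is joined to a vertex located at $z$ with probability $h(z-y)$.

Let $F(\tilde\lambda,\sigma,\theta,y)$ be the probability that $\bu$ is connected to the target when the ordinary vertices have intensity $\tilde\lambda\mu_{R,W}$, where $\tilde\lambda\le\lambda'$. We write $\partial_\lambda F$ for the derivative in the first argument. Clearly
\begin{equation}\label{eq:start}
\tau_{\lambda\mu_{R,W}}\big(\bu,B(y_0,r)\big)\le F(\lambda,0,0,y_0).
\end{equation}

\emph{Step 2: Sponges can be removed.}
We claim that, if $\sigma_0$ is small enough,
\begin{equation}\label{eq:end}
F(\lambda_1,\sigma_0,0,y_1)\le\tau_{\lambda'\mu_{R,W}}\big(\bu,B(y_1,r+1)\big).
\end{equation}
Replace the target by the ball $B(y_1,r+1)$, which can only increase the left side. Consider the sponges in a unit cube with centre $p$. Their possible neighbours are of three kinds:
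\begin{itemize}
\item ordinary vertices that are $(5\ell+d)$-close to $p$;
\item sponges within distance $20\ell+d$ of $p$;
\item the target ball, if it meets the cube.
\end{itemize}
A neighbour of the last two kinds is adjacent to all ordinary vertices located in some unit ball at bounded distance from $p$. We use half of the intensity to find ordinary vertices of bounded reach in these unit balls, and apply (A2) to the other half. This gives constants $\ell'$ and $\kappa$ such that any two possible neighbours are connected through $\G(\lambda_1\eta)$ with probability at least $\kappa$, where $\eta=\mu_{\ell',B(p,\ell')}$. For large $t$ we have $\eta\le\mu_{R,W}$.

Put $\delta=(\lambda'-\lambda_1)(2\ell'+1)^{-d}$ and require $\sigma_0\le\kappa(\delta/\lambda_1)^2$. By Lemma~\ref{lem:replace}, the sponges in the cube can be replaced by additional intensity $\delta\eta$. Doing this for all cubes that meet $U$, one after another, proves~\eqref{eq:end}.

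\emph{Step 3: Sponges dominate short edges.}
Let $\pi(p)$ be the probability that a sponge added at $p$ is pivotal, so that $\int_U\pi(p)\,\d p=\partial_\sigma F$. Add two small vertices $\x,\x'$ located in $U$, with $|x-x'|\le3\ell$. Let $\Delta(\x,\x')$ be the probability that the edge between them is pivotal. We claim that
\begin{equation}\label{eq:edge}
\Delta(\x,\x')\le\pi(x)+\pi(x').
\end{equation}
If the edge is pivotal, then $\bu$ is not connected to the target without $\x$ and $\x'$. Moreover, one of $\x,\x'$ has a neighbour in the cluster of $\bu$, and the other, say $\x$, has a neighbour in the cluster of the target.

Every ordinary neighbour of $\x$ or $\x'$ is $(3\ell+1)$-close to $x$. Every sponge that is a neighbour of $\x$ or $\x'$ lies within distance $15\ell$ of $x$. So a sponge at $x$ is adjacent to all these neighbours. It is joined to the target with the same probability as $\x$, and we couple these two edges. The sponge is then pivotal, which proves~\eqref{eq:edge}.

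The distances above leave a margin of at least $1$. Hence~\eqref{eq:edge} remains true if the connection function of pairs in $U$ that involve a large vertex is also smoothed, at a scale at most $1$.

Let $\epsilon(s)$ be the integral of $|\varphi_s-\varphi|$ over the displacement and over two small marks. Translations are continuous in $L^1$, so $\epsilon(s)\to0$ as $s\to0$. By the Mecke formula and~\eqref{eq:edge},
\[
|\partial_\theta F|\le\frac{\tilde\lambda^2}{2}\iint|\varphi_s-\varphi|\,\Delta\,\d\mu\,\d\mu\le\lambda'^2\epsilon(s)\,\partial_\sigma F,
\]
where the integral is over small pairs in $U$. Fix $s$ with $\lambda'^2\epsilon(s)\le\sigma_0/3$. Then
\begin{equation}\label{eq:smooth}
F(\lambda,0,0,y_0)\le F(\lambda,\tfrac13\sigma_0,1,y_0),
\qquad
F(\lambda_1,\tfrac23\sigma_0,1,y_1)\le F(\lambda_1,\sigma_0,0,y_1).
\end{equation}

\emph{Step 4: The deformation.}
It remains to prove that
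\begin{equation}\label{eq:move}
F(\lambda,\tfrac13\sigma_0,1,y_0)\le F(\lambda_1,\tfrac23\sigma_0,1,y_1)+e^{-t^c}.
\end{equation}
Set $\theta=1$. We also smooth the connection function of all pairs in $U$ that involve a large vertex, at a scale $s'\le1$. No constant below depends on $s'$. As $s'\to0$, the expected number of edges affected by this smoothing tends to zero. So it suffices to prove~\eqref{eq:move} for the smoothed model.

Let $\omega=\{\z_i\}$ be the Poisson process of all vertices, sponges included, and let $\nu$ be its intensity. Let $g(\omega,y)$ be the conditional probability, given $\omega$, that $\bu$ is connected to the target. Thus $F=\E g$. The function $g$ is a polynomial in the edge probabilities. It is smooth in $y$ and in the location of every vertex in $B(y,t/2)$, because all possible neighbours of such a vertex, other than the target, lie in $U$.

Surround each large vertex $\z$ by the ball $B(z,3\varrho(\z))$. Let $\psi(x)$ be the infimum, over curves from $B(y,r+1)$ to $x$, of the length of the curve outside these balls. Let $D$ be the infimum of $\psi(x)$ over $|x-y|\ge t/2$. Define
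\[
\xi(x)=\xi(x;\omega)=\frac{10}{t}\,\big(\min\{D,t/10\}-\psi(x)\big)_+ .
\]
This function has the following properties.
\begin{enumerate}
\item[(i)] It is $(10/t)$-Lipschitz, takes values in $[0,1]$, and vanishes outside $B(y,t/2)$.
\item[(ii)] It is constant on $B(y,r+1)$ and on the ball around each large vertex.
\item[(iii)] We have $\xi(y)=1$ with probability at least $1-e^{-t^{b/4}}$, by Lemma~\ref{lem:passage}.
\item[(iv)] For fixed $\omega$ and a fixed mark $m$, the map $z\mapsto\xi(z;\omega\cup\{(z,m)\})$ is $(50/t)$-Lipschitz.
\end{enumerate}
For (iv), note that moving one ball by a distance $w$ changes any of the infima above by at most $2w$. Moving the endpoint of the curves costs at most a further $w$.

Fix a unit vector $e$, and write $\partial_y$ and $\partial_{z_i}$ for derivatives in direction $e$. We move the target with velocity $\xi(y)e$ and each vertex $\z_i$ with velocity $\xi(z_i)e$. An edge probability changes only if its two endpoints have different velocities.

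By (ii), the edges at the target do not change. If a pair involves a large vertex and has a positive edge probability, then both locations lie in the ball around the vertex of larger reach. So these edges do not change either. By (i), neither do the edges at $\bu$. Only small pairs in $U$ at distance at most $3\ell$ remain, and for them $|\nabla\varphi_s|\le C$. The chain rule gives
\[
\Big|\,\xi(y)\,\partial_yg+\sum_i\xi(z_i)\,\partial_{z_i}g\,\Big|
\le\frac Ct\sum_{\{i,j\}}\P\big(\text{the edge $\z_i\z_j$ is pivotal}\mid\omega\big),
\]
where the sum is over these small pairs. By the Mecke formula and~\eqref{eq:edge}, the right side has expectation at most $(C/t)\,\partial_\sigma F$.

Next we integrate by parts in the sum on the left. For $\z=(z,m)$, put
\[
\widehat\xi(\z)=\xi(z;\omega\cup\{\z\}),\qquad
J(\z)=g(\omega\cup\{\z\},y)-g(\omega,y)\ge0 .
\]
The term $g(\omega,y)$ does not depend on $z$. For each mark, the spatial density of $\nu$ is constant on $B(y,t/2)$, and $\widehat\xi$ vanishes outside this ball. Hence
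\[
\E\sum_i\xi(z_i)\,\partial_{z_i}g
=\E\int\widehat\xi(\z)\,\partial_zJ(\z)\,\nu(\d\z)
=-\E\int J(\z)\,\partial_z\widehat\xi(\z)\,\nu(\d\z).
\]
By (iv) and Russo's formula, this is at most $(50/t)(\tilde\lambda\,\partial_\lambda F+\sigma\,\partial_\sigma F)$ in absolute value.

Finally, $|\partial_yg|$ is at most twice the number of vertices located in $B(y,r+1)$. By (iii) and the Cauchy--Schwarz inequality, $\E|(1-\xi(y))\,\partial_yg|\le e^{-t^{b/5}}$ for large $t$. Altogether there is a constant $C_2$ such that
\[
|\partial_yF|\le\frac{C_2}{t}\big(\partial_\lambda F+\partial_\sigma F\big)+e^{-t^{b/5}} .
\]
Move $y$ from $y_0$ to $y_1$ at unit speed, while increasing $\tilde\lambda$ and $\sigma$ at speed $C_2/t$. Along this path, $F$ decreases at rate at most $e^{-t^{b/5}}$. If $c<b/5$ and $C_2c\le\min\{\lambda_1-\lambda,\sigma_0/3\}$, we obtain~\eqref{eq:move}.

The proposition follows from~\eqref{eq:start}, \eqref{eq:smooth}, \eqref{eq:move} and~\eqref{eq:end}.
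\end{proof}

\subsection{Crossings contain vertices with large clusters}

Write $\mu^T=\mu_{T^{1-b},\,B(12T)}$. A mark $m$ is \emph{$(T,\beta,\lambda')$-rich} if $\varrho(m)\le T^{1-b}$ and the cluster of the added vertex $(0,m)$ in $\G(\lambda'\mu^T)$ has expected size at least $T^{d-\beta}$. The added vertex is counted in its cluster. A vertex is rich if its mark is.

\begin{prop}\label{prop:rich}
Let $\beta>0$ and $0<\lambda<\lambda'$. For all large $T$, the following holds with $\P_\lambda$-probability at least $1-T^{-a/3}$: every path from $B(T)$ to the complement of $B(2T)$ contains a $(T,\beta,\lambda')$-rich vertex located in $B(3T)$.
\end{prop}

\begin{proof}
Let $S(\beta)$ denote the statement for a given $\beta$ and all pairs $\lambda<\lambda'$. For $\beta=d$, every mark of reach at most $T^{1-b}$ is rich, so $S(d)$ follows from~\eqref{eq:big}. It suffices to show that $S(\beta)$ implies $S((1-b/2)\beta)$ for $\beta\in(0,d]$.

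Fix $\lambda<\lambda_1<\lambda_2<\lambda_3<\lambda'$. Choose $\eps>0$ with $\eps<a/18$ and $(d+4)\eps\le b\beta/2$; in particular $\eps<b/2$. Put
\[
R=T^{1-b},\qquad t=T^{1-\eps},\qquad p=T^{-3\eps}.
\]
Call a mark $m$ \emph{heavy} if $\varrho(m)\le R$ and there is $y\in\Z^d$ with $t\le|y|\le7T$ such that
\[
\tau_{\lambda_1\mu^T}\big((0,m),B(y,3R)\big)\ge p .
\]

\emph{Crossings contain heavy vertices.}
Let $\cX$ be the set of vertices located in $B(3T)$ that have reach at most $R$ and are not heavy. Let $\x,\x'\in\cX$ with $|x-x'|\ge2t$, and choose $y\in\Z^d$ within distance $\sqrt d$ of $x'-x$. Every neighbour of $\x'$ in $\cX$ is located in $B(x+y,3R)$. Since $\x$ is not heavy, $\tau_{\lambda_1\mu|_\cX}(\x,\x')<p$.

Apply Lemma~\ref{lem:decay} with $2t$ in place of $t$ and $L=\lfloor T^\eps/2\rfloor$. By the Mecke formula, the probability that $\G(\lambda\mu|_\cX)$ connects two vertices at distance at least $T$ is at most $CT^{2d}(\lambda/\lambda_1)^{L/2}$.

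Now consider a path that starts in $B(T)$, stopped at its first vertex outside $B(2T)$. Unless one of the vertices counted in~\eqref{eq:big} exists, all its vertices have reach at most $R$ and lie in $B(3T)$. Hence, with probability at least $1-T^{-a/3}$, every such path contains a heavy vertex located in $B(3T)$.

\emph{Heavy marks are rich.}
Let $m$ be heavy, with corresponding point $y$, and put $r=4R$. By Proposition~\ref{prop:move},
\[
\tau_{\lambda_2\mu^T}\big((0,m),B(y',r)\big)\ge p/2\qquad\text{for all }y'\in B(y,ct).
\]
Fix such a point $y'$. A path that realises this connection contains a path of Poisson vertices from $B(y',r)$ to the complement of $B(y',2r)$. We apply $S(\beta)$ at scale $r$ around $y'$, with the intensities $\lambda_2<\lambda_3$. Since $\eps<a/18$, we have $r^{-a/3}\le p/4$. So with probability at least $p/4$, the cluster $\cC$ of $(0,m)$ in $\G(\lambda_3\mu^T)$ contains an $(r,\beta,\lambda_3)$-rich vertex $\w$ located in $B(y',3r)$.

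Condition on $\cC$, and let $\G'$ be a fresh copy of $\G(\lambda_3\mu^T)$. The vertices that enter the definition of richness for $\w$ have reach at most $R$ and lie in $B(y',15r)\subset B(12T)$. So the cluster of $\w$ in $\G'\cup\{\w\}$ has at least $r^{d-\beta}$ vertices in $B(y',15r)$ on average. By Lemma~\ref{lem:sprinkle}, each of them belongs to the cluster of $(0,m)$ in $\G(\lambda'\mu^T)$ with conditional probability at least $c$.

Thus that cluster has at least $c\,p\,r^{d-\beta}$ vertices in $B(y',15r)$ on average. We can choose $c(t/r)^d$ points $y'$ for which these balls are disjoint. The expected size of the cluster is therefore at least
\[
c\,p\,t^d\,r^{-\beta}\ge T^{\,d-(1-b)\beta-(d+4)\eps}\ge T^{\,d-(1-b/2)\beta}.
\]
So $m$ is $(T,(1-b/2)\beta,\lambda')$-rich, which completes the induction.
\end{proof}

\begin{prop}\label{prop:twopoint}
Let $\lambda>\wlc$ and $\eps>0$. For all large $n$, and all vertices $\z_1,\z_2$ located in $B(n)$,
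\[
\tau_{\lambda\eta}(\z_1,\z_2)\ge n^{-\eps},\qquad\text{where }\eta=\mu_{n^{1-b/2},\,B(n^{1+\eps})}.
\]
\end{prop}

\begin{proof}
Fix $\wlc<\lambda_1<\lambda_2<\lambda_3<\lambda$ and a small $\beta\in(0,b/4)$. For large $T$, put $t=T^{1-2\beta}$ and $R=T^{1-b}$, and let $H$ be the set of $(T,\beta,\lambda_2)$-rich marks. By Lemma~\ref{lem:scales} and Proposition~\ref{prop:rich}, the $\P_{\lambda_1}$-probability that $B(3T)$ contains a vertex with mark in $H$ is bounded away from zero. Hence
\[
Q(H)\ge cT^{-d}.
\]

Let $m\in H$. The vertices located in $B(2t)$ contribute only $O(t^d)=o(T^{d-\beta})$ to the expected size of the cluster of $(0,m)$. So there is $y(m)\in\Z^d$, with $t\le|y(m)|\le13T$, such that the cluster has at least $cT^{-\beta}$ vertices in $B(y(m),d)$ on average. By the Cauchy--Schwarz inequality, it meets this ball with probability at least $cT^{-2\beta}$. Proposition~\ref{prop:move} now gives $c_1>0$ such that
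\begin{equation}\label{eq:dense}
\tau_{\lambda_3\mu_{R,B(14T)}}\big((0,m),B(y',d+1)\big)\ge cT^{-2\beta}
\qquad\text{whenever }|y'-y(m)|\le c_1t .
\end{equation}
Given $n$, choose $T$ so that $c_1t=2n$. If $\beta$ is small, then $R\le n^{1-b/2}$ and $28T\le n^{1+\eps}$ for large $n$.

Split the Poisson process of intensity $\lambda\eta$ into four independent layers. The first has intensity $\lambda_3\eta$, and the other three share the remainder equally. The set of vertices $(x,m)$ with $m\in H$ and $|x+y(m)|\le n$ has $\eta$-measure at least $cT^{-d}t^d=cT^{-2d\beta}$. So the second layer contains such a vertex $\w$ with probability at least $cT^{-2d\beta}$.

Given $\w=(x,m)$, we have $|z_i-x-y(m)|\le c_1t$ for $i=1,2$. By~\eqref{eq:dense} and the Harris inequality, with probability at least $cT^{-4\beta}$ the first layer connects $\w$ to a vertex located in $B(z_1,d+1)$ and to a vertex located in $B(z_2,d+1)$. By (A2), the last two layers connect these vertices to $\z_1$ and $\z_2$ with probability at least $c$.

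Altogether $\tau_{\lambda\eta}(\z_1,\z_2)\ge cT^{-(2d+4)\beta}$. This is at least $n^{-\eps}$ if $\beta$ is small.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:results}}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $\eps=a/(8d)$. We claim that there are numbers $\delta_k\le C2^{-kd\eps}$ such that, for all large $k$ and all $\tilde\lambda\in[\lambda,\lambda']$,
\begin{equation}\label{eq:onestep}
\tau_{\tilde\lambda\mu_{2^k}}(\x,\y)\le\tau_{(\tilde\lambda+\delta_k)\mu_{2^{k-1}}}(\x,\y)
\qquad\text{for all $\x,\y$ of reach at most $2^{k-1}$.}
\end{equation}

Put $n=(d+2)2^k$ and partition $\R^d$ into cubes of side $2^k$. By monotone convergence, we may restrict the vertices with reach in $(2^{k-1},2^k]$ to finitely many cubes. We may restrict the other vertices to a bounded set that contains the $n^{1+\eps}$-neighbourhoods of these cubes.

Consider one cube, with centre $p$. Let $\nu_1$ be the intensity of its vertices with reach in $(2^{k-1},2^k]$. By (A1), $|\nu_1|\le Cn^{-a}$. All possible neighbours of these vertices are located in $B(p,n)$. Let $\eta$ be the measure of Proposition~\ref{prop:twopoint}, translated to $p$. For large $k$ it is carried by vertices of reach at most $2^{k-1}$.

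We apply Lemma~\ref{lem:replace} with $\kappa=n^{-\eps}$ and $\delta=n^{-2d\eps}$. Its hypothesis holds for large $k$ because $(4d+1)\eps<a$. So $\nu_1$ can be replaced by $\delta\eta$. Do this for each cube in turn. Every point lies in at most $Cn^{d\eps}$ of the balls $B(p,n^{1+\eps})$, so the intensity increases by at most $Cn^{-d\eps}$ in total. This proves~\eqref{eq:onestep}.

Choose $k_1$ large, with $\sum_{k>k_1}\delta_k\le\lambda'-\lambda$. Let $R\ge2^{k_1}$, and let $k_2\ge k_1$ be such that $2^{k_2}\le R<2^{k_2+1}$. If $\x,\y$ have reach at most $R$, then their reach is at most $2^k$ for every $k>k_2$. This is all that was used about $\x$ and $\y$ in the proof of~\eqref{eq:onestep}. Iterating, we get
\[
\tau_{\lambda\mu_{2^k}}(\x,\y)\le\tau_{\lambda'\mu_{2^{k_2}}}(\x,\y)\le\tau_{\lambda'\mu_R}(\x,\y)
\qquad\text{for all }k>k_2 .
\]
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
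It suffices to show that $\lim_R\lc(R)\le\wlc$. Let $\wlc<\lambda<\lambda'<\lambda''$. Take $R$ as in Theorem~\ref{thm:compare}, and large enough that $\mu_R\ne0$. Together with Proposition~\ref{prop:twopoint}, that theorem gives
\begin{equation}\label{eq:lower}
\tau_{\lambda'\mu_R}(\x,\y)\ge|x-y|^{-1}
\end{equation}
for all sufficiently distant $\x,\y$ of reach at most $R$.

Suppose that $\G(\lambda''\mu_R)$ has no infinite cluster. Let $p(t,\tilde\lambda)$ be the supremum of $\tau_{\tilde\lambda\mu_R}(\x,\y)$ over vertices of reach at most $R$ with $|x-y|\ge t$. It is at most the probability that $\G(\tilde\lambda\mu_R)$ connects $B(2R)$ to a vertex at distance at least $t-2R$ from the origin. So $p(t,\lambda'')\to0$ as $t\to\infty$.

Choose a large integer $L_0$, and then $t_0>2R$ with $2L_0^2\,p(t_0,\lambda'')\le1$. Put $\lambda_0=\lambda''$ and
\[
L_{i+1}=L_i^2,\qquad t_{i+1}=L_it_i,\qquad\lambda_{i+1}=\lambda_i\exp(-L_i^{-1/2}).
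\]
If $L_0$ is large, then $\lambda_i\ge\lambda'$ for all $i$. Lemma~\ref{lem:decay} extends to infinite volume by monotone convergence. It gives, by induction on $i$,
\[
p(t_{i+1},\lambda_{i+1})\le\exp\big(-\tfrac12L_i^{1/2}\big)\le\frac1{2L_{i+1}^2}.
\]
Since $t_{i+1}\le t_0L_i^2$, the first inequality contradicts~\eqref{eq:lower} for large $i$. Hence $\lc(R)\le\lambda''$. As $\lambda''>\wlc$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
By Theorem~\ref{thm:main}, $f_\lambda(r)\to0$. If $\P_\lambda(\cL(r))=O(r^{-s})$, then~\eqref{eq:gouere} gives
\[
(10r)^sf_\lambda(10r)\le\tfrac12\,r^sf_\lambda(r)+C
\]
for all large $r$. So $r^sf_\lambda(r)$ is bounded. Conversely, an edge longer than $r$ with an endpoint in a ball of radius $r/3$ crosses the annulus around that ball. A covering argument gives $\P_\lambda(\cL(r))\le Cf_\lambda(r/3)$. The last statement follows from~\eqref{eq:long}.
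\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:examples}}

\begin{proof}[Proof of Corollary~\ref{cor:grains}]
Assumption (A1) holds with $\varrho=1+\operatorname{diam}(K)$. There are a fixed ball $B(w,r_0)$ and a constant $\ell_0$ such that, with positive probability, $B(w,r_0)\subset K$ and $\varrho\le\ell_0$. Call such grains thick.

If a vertex is $\ell$-close to the origin, then its grain contains a point of $B(2\ell)$. Given two such points, there is a probability bounded away from zero that a chain of boundedly many overlapping thick grains covers the segment between them. This proves (A2). Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:decay}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inter}]
Assumption (A1) holds with $\varrho(u)=u^{-(\gamma+\alpha)/d}$ and a small $a>0$.

For (A2), let $\x$ be $\ell$-close to the origin. Since $\varphi$ is non-increasing in the marks, there are $u_0=u_0(\ell)\in(0,1)$ and $y\in B(\ell)$ with $\varphi(\x,(y,u_0))=q$. The set of $z$ with $\varphi(\x,(z,u_0))=q$ is a ball of radius at least $1$ that contains $y$. It therefore contains a ball of radius $1/2$ inside $B(\ell+1)$. Every vertex in this smaller ball with mark in $(u_0/2,u_0)$ is joined to $\x$ with probability $q$. Any two vertices at distance at most $1$ are also joined with probability $q$. A chain of boundedly many such vertices gives (A2).

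These chains have boundedly many edges, and multiplying $\varphi$ by a function with values in $[c,1]$ does not change which pairs can be adjacent. So (A1) and (A2) also hold for the modified function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Each grain is a union of two unit balls, so the expected degree of a vertex is at most $C\lambda$, uniformly in its mark. The expected number of self-avoiding paths of length $n$ from a given vertex is then at most $(C\lambda)^n$. Hence $\lc>0$.

Now fix any $\lambda>0$. With probability bounded away from zero as $r\to\infty$, some vertex located at a point $x\in B(r)$ has $Z>4r$. Given such a vertex, there is a fixed positive probability that another vertex is located in $B(x+Ze_1,1)$. For $r\ge1$, this ball lies outside $B(2r)$, and the two vertices are adjacent. So $\liminf_rf_\lambda(r)>0$, and $\wlc=0$.
\end{proof}

\end{document}
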